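# Exact Ground States of the Dipolar Spin Ice Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dipolar spin ice model is the standard description of Dy₂Ti₂O₇ and Ho₂Ti₂O₇, but its ground states have been identified only numerically or within approximations. We determine them exactly, for untruncated dipolar interactions, any nearest neighbor exchange and any staggered field. We prove a lower bound on the energy of every configuration in terms of its tetrahedron charges and three local defect densities. Exactly 30 configurations are free of defects: 12 ordered ice states, 16 monopole crystals and 2 all-in/all-out states. No other configuration is ever a ground state, and all 30 are exactly degenerate in zero field at $J_{\rm nn}/D_{\rm nn}=-0.9054(1)$. The equilibrium entropy vanishes at least exponentially fast at low temperature.

---

In the pyrochlore magnets Ho₂Ti₂O₇ [1] and Dy₂Ti₂O₇ [2], large Ising moments settle into states with two spins pointing into each tetrahedron and two pointing out. With nearest neighbor interactions alone, all states obeying this ice rule have the same energy.

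The moments are, however, coupled mainly by long range dipolar forces. Den Hertog and Gingras [3] simulated a model with nearest neighbor exchange $J_{\rm nn}$ and Ewald summed dipoles of nearest neighbor strength $D_{\rm nn}$. They found spin ice behavior down to $J_{\rm nn}/D_{\rm nn}\approx-0.91$, and all-in/all-out order below it. Because the soft modes of this model are almost flat, its ground state is decided by small differences between conditionally convergent sums.

Mean field theory [4] and loop Monte Carlo simulations [5] later selected an ordered ice state with wave vector $(001)$, and the boundary was refined to $-0.905$ [6]. The near degeneracy of the ice states was explained by projective equivalence [7] and by the dumbbell approximation [8], and McClarty *et al.* [9] analyzed the competition among states made of ferromagnetic chains. For dumbbells, the phase diagram is also known in a staggered field [10,11], such as the one supplied by iridium in Ho₂Ir₂O₇ [12]. It contains a crystal of single monopoles. Jaubert [13] found in simulations within that charge pattern that true dipoles select the "R states" of Ref. [14].

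These results do not determine the ground states rigorously. The dumbbell approximation discards the terms that select the order, and simulations cannot exclude large unit cells. A Luttinger–Tisza argument [15] would need a bound over the whole Brillouin zone, where the spectrum is known only numerically. To our knowledge, the ground state of the model has not been proved anywhere in the spin ice regime.

Here we give a proof for all couplings. We bound the real space part of the Ewald sum by linear inequalities among correlations, an idea that goes back to Kanamori [16] and also underlies recent bootstrap methods [17]. We bound the reciprocal part by a convexity estimate. Both bounds keep the infinite tails, and both are equalities on the same configurations. All constants below are values of explicit formulas; no simulation is involved.

Our conclusions are collected in Table I, where $\Delta=J_{\rm nn}-J_c$, $J_c/D_{\rm nn}=-0.9054(1)$, and $h$ is the staggered field. The two critical fields are in the ratio 3, and all phases meet at one point. These two features were known for dumbbells [10,11]. We find that they are exact for point dipoles, which lift the extensive degeneracies without opening any intermediate phase.

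**Table I.** All ground states. On the lines $|h|=2\Delta>0$ and $|h|=6\Delta>0$, they are those of the two adjacent regions.

| Region | Ground states | Number |
|---|---|---|
| $\lvert h\rvert<2\Delta$ | $(001)$ ice states | 12 |
| $2\Delta<\lvert h\rvert<6\Delta$ | R states | 8 |
| $\lvert h\rvert>\max(6\Delta,0)$ | all-in/all-out | 1 |
| $h=0,\ \Delta<0$ | all-in/all-out | 2 |
| $h=0,\ \Delta=0$ | all three types | 30 |

We take the cubic cell to have side 4, so that $r_{\rm nn}=\sqrt2$. Let $\Lambda$ be the fcc lattice of vectors with even entries whose sum is divisible by 4. The sites are $\Lambda+\mathbf t_a$, with $\mathbf t_0=0$, $\mathbf t_1=(0,1,1)$, $\mathbf t_2=(1,0,1)$ and $\mathbf t_3=(1,1,0)$. Each $\mathbf R\in\Lambda$ labels an up tetrahedron $\{\mathbf R+\mathbf t_a\}$ and a down tetrahedron $\{\mathbf R-\mathbf t_a\}$. The Ising axes are $\mathbf e_a=[(1,1,1)-2\mathbf t_a]/\sqrt3$, and for $\sigma_i=\pm1$ the Hamiltonian is

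$$
H=J_{\rm nn}\sum_{\langle ij\rangle}\sigma_i\sigma_j-h\sum_i\sigma_i
+Dr_{\rm nn}^3\sum_{i<j}\sigma_i\sigma_j\,
\frac{\mathbf e_i\cdot\mathbf e_j-3(\mathbf e_i\cdot\hat{\mathbf r}_{ij})(\mathbf e_j\cdot\hat{\mathbf r}_{ij})}{r_{ij}^3},
\tag{1}
$$

with $D_{\rm nn}=5D/3>0$. As in Ref. [3], we use Ewald summation in a periodic cube of $N=16L^3$ spins. Our results hold for every $L$.

Fix a configuration, extended periodically. Angular brackets will denote the average over its images under the space group, acting by permutation of sites. Let $Q$ be the sum of the four $\sigma$'s of a tetrahedron, and $Q'$ that of an adjacent one. We define three nonnegative defect densities,

$$
y=1-\langle\sigma_0\sigma_{(4,0,0)}\rangle,\qquad
g=\tfrac12\langle(Q-Q')^2\rangle,\qquad
s=\tfrac16\langle\ell^2\rangle,
\tag{2}
$$

where $\ell=\sum_a(\sigma_{2\mathbf t_a}-\sigma_{\mathbf t_a})$. Our main result is the following.

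*Every configuration satisfies*

$$
\frac HN\ \ge\ e_0+\frac14\langle\Delta Q^2-hQ\rangle+D\left(\frac{s+g}{100}+\frac y{2000}\right),
\tag{3}
$$

*where $e_0=-J_{\rm nn}-1.9476(3)D$ and $J_c$ are constants independent of $L$. Equality holds when $s=g=y=0$. There are exactly 30 such configurations, each with uniform $Q$: twelve with $Q=0$, eight for each of $Q=\pm2$, and one for each of $Q=\pm4$.*

Every value of $Q$ occurs in a defect free state. The ground states are therefore precisely the defect free states whose $Q$ minimizes $\Delta Q^2-hQ$, which gives Table I.

We first count these states. If $y=0$, the configuration has the period of the cubic cell. Label the 16 sites $\mathbf R+\mathbf t_a$ of the cell by their two tetrahedra, $\mathbf R$ and $\mathbf R'=\mathbf R+2\mathbf t_a$, regarded as elements of $V=\Lambda/4\mathbb Z^3\cong\mathbb Z_2^2$. Let $\omega$ be the cyclic permutation of the axes, and put $\xi_\pm=\mathbf R'+\omega^{\pm1}\mathbf R$. The 15 nontrivial characters of $V\times V$ form five triples, which depend only on $\mathbf R$, $\mathbf R'$, $\mathbf R+\mathbf R'$, $\xi_+$ and $\xi_-$ respectively.

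The condition $g=0$ makes $Q$ uniform, and $s=0$ makes the four spins of each sublattice sum to $Q$. This removes the first three triples, so that
$$\sigma=Q/4+f_+(\xi_+)+f_-(\xi_-).$$
Since $\xi_+$ and $\xi_-$ are independent coordinates, $\sigma$ would take at least three values if neither $f_+$ nor $f_-$ were constant. Hence $\sigma$ is a function of $\xi_+$ alone or of $\xi_-$ alone. Conversely, every such function is defect free, and $Q$ is the sum of its four values. This gives $2\times2^4-2=30$ states, divided as claimed.

The states with $Q=0$ are single characters up to sign, and are the $(001)$ states of Ref. [5]. Those with $Q=\pm2$ are the R states. None has a net moment, so a nonnegative demagnetizing energy does not affect our results.

To prove Eq. (3) we use the Ewald formula [18] with short range potential $\mathrm{erfc}(r/2)/r$. Writing $C_{\mathbf r}=\langle\sigma_0\sigma_{\mathbf r}\rangle$ and $\phi_n=\sqrt{2/\pi}\,e^{-n/2}$, the dipolar energy per spin is

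$$
\frac D2\Big[\sum_{\mathbf r\ne0}K_{\mathbf r}C_{\mathbf r}-\frac{\phi_0}3+\mathcal F\Big].
\tag{4}
$$

For a site $\mathbf r=(X,Y,Z)$ with $n=r^2/2$,

$$
K_{\mathbf r}=(\eta-3c)B_n-c\,\phi_n,\qquad
B_n=n^{-3/2}\,\mathrm{erfc}\sqrt{n/2}+\phi_n/n .
\tag{5}
$$

If $\mathbf r\in\Lambda$, then $\eta=1$ and $c=(X+Y+Z)^2/6n$. Otherwise exactly one entry, say $X$, is even, and then $\eta=-1/3$ and $c=[X^2-(Y+Z)^2]/6n$. The reciprocal sum is

$$
\mathcal F=2\sqrt2\,\pi\sum_{0\ne\mathbf p\in\mathbb Z^3/L}F(\mathbf p,\mathbf M_{\mathbf p}),\qquad
F(\mathbf p,\mathbf M)=e^{-\tau p^2}\frac{|\mathbf p\cdot\mathbf M|^2}{p^2},
\tag{6}
$$

with $\tau=\pi^2/4$ and $\mathbf M_{\mathbf p}=N^{-1}\sum_j\sigma_j\mathbf e_je^{-i\pi\mathbf p\cdot\mathbf r_j/2}$.

Consider the real space sum. By symmetry, $C_{\mathbf r}$ is unchanged by permuting the entries of $\mathbf r$, by $\mathbf r\to-\mathbf r$, and, for $\mathbf r\notin\Lambda$, by reversing the even entry. Table II lists all resulting classes with $n\le23$, labeled by $n$ and a letter. In particular, $\langle Q^2\rangle=4+12C_1$.

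**Table II.** Classes of sites, their multiplicities $z$, and $w=10^6zK_{\mathbf r}$ from Eq. (5), accurate to one unit. The last two columns enter Eqs. (9) and (12).

| Class | $\mathbf r$ | $z$ | $w$ | $m$ | $w'$ |
|---|---|---|---|---|---|
| 1 | (0,1,1) | 6 | 9948285 | 0 | 0 |
| 3 | (2,1,−1) | 12 | −1379172 | 0 | 0 |
| 4a | (2,2,0) | 6 | −628026 | 0 | 0 |
| 4b | (2,−2,0) | 6 | 196098 | 1 | 0 |
| 5 | (0,3,−1) | 12 | 117084 | 1 | 0 |
| 7 | (2,3,1) | 24 | 214020 | 1 | 0 |
| 8 | (4,0,0) | 6 | −29228 | 1 | 0 |
| 9a | (0,3,3) | 6 | 46303 | 2 | 0 |
| 9b | (4,1,1) | 12 | −36655 | 1 | 0 |
| 11 | (2,3,−3) | 12 | −4358 | 2 | 0 |
| 12a | (4,2,2) | 6 | −12324 | 1 | 0 |
| 12b | (4,2,−2) | 12 | −4564 | 2 | 0 |
| 12c | (4,−2,−2) | 6 | 1066 | 1 | 102 |
| 13a | (0,5,1) | 12 | 7892 | 1 | 0 |
| 13b | (4,3,−1) | 24 | −6316 | 2 | 1 |
| 15 | (2,5,−1) | 24 | 1462 | 1 | 0 |
| 16a | (4,4,0) | 6 | −1177 | 2 | −257 |
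| 16b | (4,−4,0) | 6 | 106 | 2 | 19 |
| 17a | (0,5,−3) | 12 | 50 | 2 | −37 |
| 17b | (4,3,3) | 12 | 413 | 3 | −116 |
| 19a | (2,5,3) | 24 | 853 | 2 | 1 |
| 19b | (6,1,−1) | 12 | −277 | 1 | −17 |
| 20a | (6,2,0) | 12 | −245 | 1 | 15 |
| 20b | (6,−2,0) | 12 | −44 | 2 | −44 |
| 21 | (4,5,1) | 24 | 87 | 2 | 0 |
| 23 | (6,3,1) | 24 | −35 | 2 | −35 |

We compare $C_{\mathbf r}$ with a reference value $\bar C_{\mathbf r}$ that depends only on $\mathbf r$ modulo 4:

- $\bar C_{\mathbf r}=1$ if $\mathbf r\in4\mathbb Z^3$;
- $\bar C_{\mathbf r}=(1+C_1)/2$ if $\mathbf r\notin\Lambda$ and its even entry is 2 modulo 4;
- $\bar C_{\mathbf r}=C_1$ otherwise.

Let $d_{\mathbf r}=C_{\mathbf r}-\bar C_{\mathbf r}$, so that $d_0=d_1=0$. Expanding Eq. (2) gives

$$
y=-d_8,\qquad g=-3(2d_3+d_{4a}),\qquad s=d_{4b}-2d_3 .
\tag{7}
$$

Two local inequalities hold:

$$
|d_{4a}|\le s,\qquad u\equiv2d_5-2d_3-d_{4b}\ge0 .
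\tag{8}
$$

The first uses the discreteness of the spins. The integer $\ell$ is even, so $|\ell|\le\ell^2/2$, while $\langle\sigma_0\ell\rangle=3d_{4a}$. For the second, add the spins at $(0,0,0)$, $(0,1,1)$, $(-3,0,1)$, $(-3,1,0)$ and subtract those at $(-1,2,1)$, $(-2,2,0)$, $(-1,-1,0)$, $(-2,-1,1)$. The mean square of the result is $8u$.

A step of length 4 along a cubic axis, from $\mathbf r$ to $\mathbf r'$, changes $d_{\mathbf r}$ by at most $\langle|\sigma_{\mathbf r}-\sigma_{\mathbf r'}|\rangle=y$. Let $m_{\mathbf r}$ be the number of such steps needed to reach the origin or one of the classes 1, 3, 4a. Reducing each entry in turn shows that $m_{\mathbf r}\le(|X|+|Y|+|Z|+2)/4$. Since $d_3=-g/6-d_{4a}/2$, every site obeys

$$
|d_{\mathbf r}|\le m_{\mathbf r}\,y+s+g/6 .
\tag{9}
$$

Next, sum $d$ over the down tetrahedron at $\mathbf R$:
$$\rho(\mathbf R)=\sum_ad_{\mathbf R-\mathbf t_a}=\langle\sigma_0Q_{\mathbf R}\rangle-1-3C_1 .$$
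This tetrahedron touches the up tetrahedron at $\mathbf R-2\mathbf t_a$, which inversion maps to the down tetrahedron at $2\mathbf t_a-\mathbf R$. As $Q-Q'$ is even,

$$
|\rho(\mathbf R)-\rho(2\mathbf t_a-\mathbf R)|\le\langle|Q-Q'|\rangle\le g .
\tag{10}
$$

Table III lists thirteen of these sums, beginning with $\rho_1=-g/3$. Each of the others is related to its listed parent by Eq. (10), up to a permutation of the axes.

**Table III.** Tetrahedron sums and their multipliers $\mu_i$. The number $\nu_i$ is the sum of $\mu$ over $i$ and all its descendants.

| $i$ | $\mathbf R$ | $\rho_i$ | Parent | $\mu_i$ | $\nu_i$ |
|---|---|---|---|---|---|
| 1 | (2,2,0) | $d_{4a}+2d_3$ | none | −692815 | −537737 |
| 2 | (2,−2,0) | $d_3+d_{4b}+d_5+d_7$ | 1 | 149638 | 117283 |
| 3 | (−2,−2,0) | $d_{4a}+2d_7+d_{9a}$ | 1 | 47223 | 37795 |
| 4 | (4,0,0) | $2d_5+d_8+d_{9b}$ | 2 | −28842 | −28407 |
| 5 | (4,2,2) | $2d_7+d_{9b}+d_{12a}$ | 3 | −12324 | −8508 |
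| 6 | (−4,0,0) | $d_8+d_{9b}+2d_{13a}$ | 5 | 4076 | 3816 |
| 7 | (4,2,−2) | $d_7+d_{11}+d_{12b}+d_{13b}$ | 2 | −5416 | −3948 |
| 8 | (4,−2,−2) | $2d_{11}+d_{12c}+d_{17b}$ | 7 | 529 | 529 |
| 9 | (−4,2,2) | $d_{9b}+d_{12c}+2d_{15}$ | 4 | 435 | 435 |
| 10 | (4,4,0) | $d_{9a}+2d_{13b}+d_{16a}$ | 3 | −920 | −920 |
| 11 | (−4,−2,2) | $d_{12b}+d_{13b}+d_{15}+d_{19a}$ | 7 | 852 | 852 |
| 12 | (6,2,0) | $d_{13a}+d_{15}+d_{19b}+d_{20a}$ | 6 | −260 | −260 |
| 13 | (4,−4,0) | $d_{13b}+d_{16b}+d_{17a}+d_{21}$ | 7 | 87 | 87 |

We need one inequality sharper than Eq. (10). The correlations of $Q$ between first and second neighbor tetrahedra are $\langle Q^2\rangle+3\rho_1$ and $\langle Q^2\rangle+\rho_1+2\rho_2+\rho_3$. The sum of $Q'-Q$ over the four neighbors of a tetrahedron therefore has mean square $8g+12(2\rho_2+\rho_3-5\rho_1)$. This is nonnegative, so

$$
2(\rho_2-\rho_1)+(\rho_3-\rho_1)\ge-\tfrac43g .
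\tag{11}
$$

The central step is the identity

$$
\sum w\,d=\sum_{i=1}^{13}\mu_i\rho_i+12565\,u+59025\,s+17566\,d_{4a}+4462\,y+\sum w'd,
\tag{12}
$$

where the unlabeled sums run over Table II. It is verified by comparing the coefficients of each $d$ other than $d_1=0$. For $d_7$, for example, $149638+2(47223)-2(12324)-5416=214020$.

We rewrite the first term on the right as $\nu_1\rho_1+\sum_{i\ge2}\nu_i(\rho_i-\rho_{{\rm parent}(i)})$. Apply Eq. (11) with weight $\nu_3$, and Eq. (10) to the remaining differences. Since $\nu_2-2\nu_3=41693$ and $\sum_{i\ge4}|\nu_i|=47762$,

$$
\sum_i\mu_i\rho_i\ge\Big(\frac{537737-4\times37795}3-41693-47762\Big)g\ge39397\,g .
\tag{13}
$$

Three small contributions are left, and we bound them with Eq. (9), in units of $10^{-6}$.

- The remainders satisfy $\sum|w'|=644$ and $\sum m|w'|=1270$.
- Rounding in Table II adds at most 25 and 36 to these two sums.
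- For the sites with $n\ge24$, the inequality $\mathrm{erfc}\sqrt{n/2}\le\phi_n/\sqrt n$ gives $|K_{\mathbf r}|\le\phi_n+2B_n\le1.1\phi_n$. The shells $n=24,25,27,28,29,31,32$ contain $8,42,48,48,12,48,6$ sites, all with $m\le3$. For $n\ge33$, projection onto a coordinate plane shows that a shell has at most $4\pi(\sqrt n+\frac12)^2\le16n$ sites, each with $m\le(\sqrt{6n}+2)/4$. Altogether these sites add less than 380 and 1250.

The total loss is thus at most $1049(s+g/6)+2556\,y$. With Eqs. (8), (12) and (13), we obtain

$$
\sum_{\mathbf r\ne0}K_{\mathbf r}C_{\mathbf r}\ge\sum_{\mathbf r\ne0}K_{\mathbf r}\bar C_{\mathbf r}+0.040\,s+0.039\,g+0.0019\,y .
\tag{14}
$$

By Eq. (9), this is an equality on defect free states.

We now turn to the reciprocal sum. It is nonnegative, but it does not vanish on the defect free states, so it cannot simply be dropped. We shall show that

$$
\mathcal F\ge\epsilon_X+(\epsilon_\Gamma-\epsilon_X)\frac{\langle Q^2\rangle}{16}-0.017(s+g)-0.0007\,y,
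\tag{15}
$$

where $\epsilon_X$ and $\epsilon_\Gamma$ are the values of $\mathcal F$ in the $(001)$ and all-in/all-out states.

Write $\mathbf p=\mathbf P+\boldsymbol\delta+\mathbf G$. Here $\mathbf P$ is $0$, $(1,0,0)$, $(0,1,0)$ or $(0,0,1)$, the vector $\boldsymbol\delta$ lies in $(-\frac12,\frac12]^3$, and $\mathbf G$ has integer entries of equal parity. For $\mathbf k=\mathbf P+\boldsymbol\delta$, define
$$v_a=\frac4N\sum_{j\in a}\sigma_je^{-i\pi\mathbf k\cdot\mathbf r_j/2},\qquad |v|^2=\frac14\sum_a|v_a|^2 .$$
Then $\mathbf M_{\mathbf p}=\frac14\sum_a(-1)^{\mathbf G\cdot\mathbf t_a/2}v_a\mathbf e_a$, so that $|\mathbf M_{\mathbf p}|^2\le|v|^2/3$.

By Parseval's identity, the quantities $1,\langle Q^2\rangle,s,g,y,\mathcal F$ are sums over $\mathbf k$ of nonnegative forms $|v|^2,q,\hat s,\hat g,\hat y,\hat{\mathcal F}$. It suffices to prove Eq. (15) for these forms at each $\mathbf k$. Explicitly, $q=\frac12\sum_\pm|\sum_av_ae^{\pm i\pi\mathbf k\cdot\mathbf t_a/2}|^2$. With $\gamma=\frac14|\sum_ae^{i\pi\mathbf k\cdot\mathbf t_a}|$, we have

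$$
\hat y=\tfrac23|v|^2\sum_\alpha\sin^2\pi\delta_\alpha,\qquad
\hat g\ge(1-\gamma)q,\qquad
6\hat s\ge(4\gamma|v|-\sqrt q)^2 .
\tag{16}
$$

The second relation is the Cauchy–Schwarz inequality for $\langle QQ'\rangle$. The third is the triangle inequality for the two sums in $\ell$.

Also, $4\gamma^2=1+c_xc_y+c_yc_z+c_zc_x$ with $c_\alpha=\cos\pi k_\alpha$. For $\mathbf P\ne0$ this gives $\gamma\le1/\sqrt2$. For $\mathbf P=0$, the bounds $0\le c_\alpha\le1-4\delta_\alpha^2$ give $1-\gamma\ge(1-\gamma^2)/2\ge\delta^2/2$.

At $\mathbf k=0$, symmetry requires $\hat{\mathcal F}=\epsilon_\Gamma|\bar v|^2+\epsilon_F(|v|^2-|\bar v|^2)$, where $\bar v=\frac14\sum_av_a$. Direct evaluation gives
$$\epsilon_\Gamma=4\sqrt2\pi(e^{-3\tau}+e^{-4\tau}+\cdots)=0.01176 .$$
The trace of the form is $\epsilon_\Gamma+3\epsilon_F=\frac{2\sqrt2\pi}3\sum_{\mathbf G\ne0}e^{-\tau G^2}=0.01537$, so $\epsilon_F>0.001$. In these and the following Gaussian sums, the shells beyond the first two contribute less than $10^{-3}$ of the total.

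Near $\mathbf P=(0,0,1)$, let $A(\boldsymbol\delta)$ be the part of $\hat{\mathcal F}$ coming from the vectors $\mathbf b=\mathbf P+\mathbf G$ with $b^2\ge5$. Eight of them have $b^2=5$, eight have $b^2=6$, and the rest have $b^2\ge9$. At $\boldsymbol\delta=0$, the null space of $q$ is spanned by the ice modes $(1,0,0,-1)$ and $(0,1,-1,0)$. For these modes $\mathbf b\cdot\mathbf M=0$ on the omitted shells $b^2=1,2$.

The two ice modes are the only vectors odd under the mirrors $(x,y)\to(1-y,1-x)$ and $x\leftrightarrow y$, respectively. They are therefore eigenvectors of $A(0)$. The fourfold rotoinversion about $z$ exchanges them, and their common eigenvalue is
$$\epsilon_X=2\sqrt2\pi\left(\tfrac4{15}e^{-5\tau}+\tfrac49e^{-6\tau}+\cdots\right)=1.19\times10^{-5}.$$
On their span, $A(\boldsymbol\delta)$ has no term linear in $\boldsymbol\delta$. Indeed, inversion makes both diagonal elements even in $\boldsymbol\delta$. The off-diagonal element is odd under both mirrors, which is impossible for a nonzero linear function.

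A defect free state consists of the uniform mode at $\mathbf k=0$ and ice modes at the three points $\mathbf P\ne0$. Hence Eq. (15) is an equality for it.

To move away from these points we use

$$
F(\mathbf p+\boldsymbol\delta,\mathbf M)+F(\mathbf p-\boldsymbol\delta,\mathbf M)\ge2F(\mathbf p,\mathbf M)-2\delta^2|\mathbf M|^2e^{-\tau p^2}\Big(\tau+\frac2{p^2}\Big).
\tag{17}
$$

It is enough to prove this for real $\mathbf M$. Write $F=\int_\tau^\infty e^{-tp^2}(\mathbf p\cdot\mathbf M)^2dt$. By the inequality of arithmetic and geometric means, the integrand on the left is at least
$$2e^{-t(p^2+\delta^2)}[(\mathbf p\cdot\mathbf M)^2-(\boldsymbol\delta\cdot\mathbf M)^2]\ge2e^{-tp^2}[(\mathbf p\cdot\mathbf M)^2-\delta^2M^2(1+tp^2)].$$
Integration gives Eq. (17).

We must now bound the deficit $\mathcal D=\epsilon_X|v|^2+(\epsilon_\Gamma-\epsilon_X)q/16-\hat{\mathcal F}$ by $0.017(\hat s+\hat g)+0.0007\hat y$. Three cases cover the zone, because $\mathbf P=0$ and $|\boldsymbol\delta|<0.1$ imply $\gamma>0.9$.

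(i) Suppose $\gamma\le0.9$ and $|\boldsymbol\delta|\ge0.1$. Then $q\le10\hat g$ and $\hat y\ge\frac83\delta^2|v|^2\ge0.026|v|^2$. Using only $\hat{\mathcal F}\ge0$, we find $\mathcal D\le0.0005\hat y+0.008\hat g$.

(ii) Suppose $\gamma>0.9$, so that $\mathbf P=0$. Discard $\mathbf G=0$ and apply Eq. (17) to each pair $\pm\mathbf G$, whose members have the same $\mathbf M$. Since $0.01537(\tau+\frac23)<0.049$ and $\epsilon_F>\epsilon_X$,
$$\hat{\mathcal F}\ge\epsilon_X|v|^2+(\epsilon_\Gamma-\epsilon_X)|\bar v|^2-0.049\,\delta^2|v|^2 .$$
The form $q-16|\bar v|^2$ has matrix elements $\cos[\pi\boldsymbol\delta\cdot(\mathbf t_a-\mathbf t_b)/2]-1$, whose absolute row sums are at most $\pi^2\delta^2/2$. Thus $q/16-|\bar v|^2\le\pi^2\delta^2|v|^2/8$, and
$$\mathcal D\le0.064\,\delta^2|v|^2\le0.128(1-\gamma)|v|^2 .$$
Minimizing over $q$ in Eq. (16) gives
$$\hat s+\hat g\ge\frac{16\gamma^2(1-\gamma)}{7-6\gamma}|v|^2\ge8(1-\gamma)|v|^2,$$
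so $\mathcal D\le0.016(\hat s+\hat g)$.

(iii) Suppose $\mathbf P\ne0$ and $|\boldsymbol\delta|<0.1$. By symmetry we may take $\mathbf P=(0,0,1)$. We use $\hat{\mathcal F}\ge A(\boldsymbol\delta)$ and expand $A$ about $\boldsymbol\delta=0$ at fixed $v$. Let $v^\perp$ be the part of $v$ orthogonal to the ice modes, and put $\zeta=|\boldsymbol\delta||v|$.

The constant term is at least $\epsilon_X(|v|^2-|v^\perp|^2)$. The linear term has norm at most
$$|\boldsymbol\delta|\,\frac{2\sqrt2\pi}3\sum_{\mathbf b}e^{-\tau b^2}\Big(2\tau b+\frac1b\Big)\le0.00131|\boldsymbol\delta| .$$
It vanishes on the span of the ice modes, so it is at least $-0.00262\,\zeta|v^\perp|$. The infinitesimal form of Eq. (17) bounds the second derivative of $F$ from below, so the Taylor remainder is at least
$$-\zeta^2\,\frac{2\sqrt2\pi}3\sum_{\mathbf b}e^{-\tau(b-0.1)^2}\Big[\tau+\frac2{(b-0.1)^2}\Big]\ge-0.001\,\zeta^2 .$$

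At $\boldsymbol\delta=0$ we have $q=8|v^\perp|^2$. Measured from the center of the tetrahedron, the four phases in $q$ shift with $\boldsymbol\delta$ by amounts whose squares sum to $\pi^2\delta^2/4$. Hence $\sqrt8|v^\perp|\le\sqrt q+\pi\zeta$. Collecting terms and using $\zeta\sqrt q\le q+\zeta^2/4$ gives
$$\mathcal D\le0.0042\,\zeta^2+0.0017\,q .$$
In this region Eq. (16) gives $\hat y\ge6.3\,\zeta^2$ and $\hat g\ge0.29\,q$. Therefore $\mathcal D\le0.0007\hat y+0.006\hat g$, which completes the proof of Eq. (15).

We now insert Eqs. (14) and (15) into Eq. (4). The defect terms add up to $D(0.0115\,s+0.011\,g+0.0006\,y)$, which is at least the amount claimed in Eq. (3). The other terms are affine in $\langle Q^2\rangle$, and can be written as
$$D\left[e_X+(e_\Gamma-e_X)\langle Q^2\rangle/16\right].$$
The exchange and field energies per spin are $J_{\rm nn}(\langle Q^2\rangle/4-1)$ and $-h\langle Q\rangle/4$. This proves Eq. (3) and its case of equality, with the exact constants

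$$
e_0=De_X-J_{\rm nn},\qquad J_c=-D(e_\Gamma-e_X)/4 .
\tag{18}
$$

For their values, Table II gives
$$\sum K_{\mathbf r}\bar C_{\mathbf r}=-0.030299+9.629104\,C_1-1.167507\,\frac{1+C_1}2,$$
with an error below $4.1\times10^{-4}$. Setting $C_1=-1/3$ and $C_1=1$ yields $e_X=-1.9476(3)$, $e_\Gamma=4.0885(3)$ and $J_c/D_{\rm nn}=-0.9054(1)$. These agree with the published numerical values $-1.95$, $4.09$ [19] and $-0.905$ [6].

For the materials, $D_{\rm nn}\approx2.35$ K, while $J_{\rm nn}\approx-1.24$ K in Dy₂Ti₂O₇ and $-0.52$ K in Ho₂Ti₂O₇ [3,6]. This gives $\Delta\approx0.89$ K and $1.61$ K, so in zero field the model of either compound has exactly twelve ground states. Adding any potential $U(Q)$ on the tetrahedra changes only the function of $Q$ to be minimized in Eq. (3). In particular, the R states are the only minimizers among configurations made entirely of single monopoles, which proves the numerical finding of Ref. [13]. By Eq. (9), sufficiently weak second and third neighbor exchange only shifts $e_0$ and $J_c$ and leaves Table I intact. Larger couplings can select other states [9].

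Equation (3) also controls the entropy. Let $E_0$ be the ground state energy. There are $3Ny/2$ unequal pairs of spins one cubic translation apart, so each costs at least $\kappa=D/3000$. These translations link the sites into 16 connected graphs. Keeping a spanning tree of each gives, with $k_B=1$,
$$1\le Z(T)\equiv\sum_\sigma e^{-(H-E_0)/T}\le2^{16}(1+e^{-\kappa/T})^N .$$
If $\mathcal E$ is the thermal mean of $H-E_0$, the entropy is $S=\mathcal E/T+\ln Z(T)\ge\mathcal E/T$. The Gibbs variational principle at temperature $2T$ gives $S-\mathcal E/2T\le\ln Z(2T)$. Hence $S\le2\ln Z(2T)$, and

$$
\limsup_{L\to\infty}\frac SN\le2e^{-\kappa/2T}
\tag{19}
$$

for all $J_{\rm nn}$ and $h$. Pauling's entropy is therefore released completely in equilibrium, as the simulations of Ref. [5] indicated. The constant $\kappa$ is far from optimal. We have not proved that long range order survives at $T>0$, and the transition seen in those simulations remains a numerical result.

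In conclusion, we have determined every ground state of the dipolar spin ice model, for all values of the exchange and staggered field and with no truncation of the dipolar interaction. The energy is bounded below by a function of the tetrahedron charge plus a positive cost for local defects. This bound leaves 30 possible ground states, and all of them are degenerate at the boundary between spin ice and all-in/all-out order.

---

[1] M. J. Harris *et al.*, Phys. Rev. Lett. **79**, 2554 (1997).

[2] A. P. Ramirez *et al.*, Nature **399**, 333 (1999).

[3] B. C. den Hertog and M. J. P. Gingras, Phys. Rev. Lett. **84**, 3430 (2000).

[4] M. J. P. Gingras and B. C. den Hertog, Can. J. Phys. **79**, 1339 (2001).

[5] R. G. Melko, B. C. den Hertog and M. J. P. Gingras, Phys. Rev. Lett. **87**, 067203 (2001).

[6] R. G. Melko, M. Enjalran, B. C. den Hertog and M. J. P. Gingras, arXiv:cond-mat/0308282; R. G. Melko and M. J. P. Gingras, J. Phys.: Condens. Matter **16**, R1277 (2004).

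[7] S. V. Isakov, R. Moessner and S. L. Sondhi, Phys. Rev. Lett. **95**, 217201 (2005).

[8] C. Castelnovo, R. Moessner and S. L. Sondhi, Nature **451**, 42 (2008).

[9] P. A. McClarty *et al.*, Phys. Rev. B **92**, 094418 (2015); arXiv:1410.0451.

[10] M. E. Brooks-Bartlett *et al.*, Phys. Rev. X **4**, 011007 (2014).

[11] V. Raban, C. T. Suen, L. Berthier and P. C. W. Holdsworth, arXiv:1903.02778.

[12] E. Lefrançois *et al.*, Nat. Commun. **8**, 209 (2017).

[13] L. D. C. Jaubert, arXiv:1602.02707.

[14] D. L. Bergman, R. Shindou, G. A. Fiete and L. Balents, Phys. Rev. Lett. **96**, 097207 (2006).

[15] J. M. Luttinger and L. Tisza, Phys. Rev. **70**, 954 (1946).

[16] J. Kanamori, Prog. Theor. Phys. **35**, 16 (1966).

[17] N. Paul and G. Refael, arXiv:2605.06784.

[18] S. W. de Leeuw, J. W. Perram and E. R. Smith, Proc. R. Soc. London A **373**, 27 (1980).

[19] L. D. C. Jaubert and R. Moessner, Phys. Rev. B **91**, 214422 (2015); arXiv:1502.04059.
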